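\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\d}{\text{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The Resolution Limit of the Zeta Zeros for Powers of Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how far the powers of primes can be resolved when Riemann's formula is truncated at the zeros of height $T$. Earlier smoothed formulas reach at most $x$ of order $T$. We give a variational sum rule that reproduces the position and intensity of every line, with exponentially small error, up to $x\sim T(\ln T)^{3/2}/\sqrt{8\pi}$. Thus $(\sqrt{2/\pi}+o(1))\,x/\sqrt{\ln x}$ zeros suffice for all primes below $x$. The constant is sharp among positive densities: just beyond this point, the same truncated series is exactly compatible with a spectrum that lacks a positive proportion of the primes. If the data have accuracy $e^{-\lambda T}$, the limit for small $\lambda$ is instead $T\ln T/2\pi$, the number of zeros used. The Riemann hypothesis is not assumed.
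\end{abstract}

\maketitle

\section{Introduction}

The explicit formula relates the zeros of the zeta function to the powers of primes, much as a trace formula relates quantum levels to periodic orbits \cite{BK}. It can be read in either direction. Sakhr, Bhaduri and van Zyl \cite{SBZ} read it as a formula for a line spectrum of primes. They derived a Gaussian sum rule and estimated that the zeros up to height $T$ resolve lines of width $\sigma$, with tolerance $\varepsilon$, as far as
\begin{equation}\label{old}
x_{\max}=\sigma T/\sqrt{-2\ln\varepsilon}.
\end{equation}

A range proportional to $T$ is what the uncertainty principle suggests, since neighbouring integers are $1/x$ apart in the variable $\ln x$. However, the primes are sparser than the integers, and their lines have positive intensity. A fixed smoothing window uses neither fact.

In this paper we use both, and find the resolution limit together with its constant. Two scales appear:
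\begin{equation}\label{scales}
X_T=\frac{T(\ln T)^{3/2}}{\sqrt{8\pi}},\qquad N_T=\frac{T\ln T}{2\pi}.
\end{equation}
The first is the limit for exact data. The second, which is asymptotic to the number of zeros with ordinate in $(0,T]$, is the limit for data of lower precision. We first construct a sum rule that reaches each limit. We then show that, beyond each limit, the data and positivity no longer determine the primes.

\section{Riemann's Formula}

Write the nontrivial zeros, with multiplicity, as $1/2+i\alpha$, so that $|\Im\alpha|<1/2$. The letter $q$ denotes a prime power, and $\Lambda$ is the von Mangoldt function, set to zero at non-integers. In the variable $u=\ln x$, the line spectrum is the measure
\[
\nu=\sum_q \frac{\Lambda(q)}{\sqrt q}\,\delta_{\ln q}.
\]
A test function will be an even entire function $g$ with Gaussian decay in every horizontal strip. Put $\hat g(t)=\int g(u)e^{itu}\d u$ and define the truncated series
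\[
R_T(g)=\hat g(i/2)+\frac1{4\pi}\int_{\mathbb R}\hat g(t)\Big[\Re\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac{it}2\Big)-\ln\pi\Big]\d t-\frac12\sum_{|\Re\alpha|\le T}\hat g(\alpha).
\]
Riemann's formula, in the unconditional form of Guinand and Weil \cite{IK}, is
\begin{equation}\label{EF}
\int g\,\d\nu=R_T(g)-\frac12\sum_{|\Re\alpha|>T}\hat g(\alpha).
\end{equation}

We regard the omitted terms as unknown. Call a positive measure $\mu$ on $[0,\infty)$ \emph{$\varepsilon$-compatible} with the zeros up to $T$ if, for all test functions,
\[
\int g\,\d\mu=R_T(g)+\int\hat g\,\d\kappa,
\]
where $\kappa$ is a complex measure on the strip $|\Im t|\le1/2$ with
\[
|\kappa|\{|\Re t|\le T\}\le\varepsilon,\qquad \int_{|\Re t|>T}|t|^{-2}\,\d|\kappa|\le1 .
\]
Thus $\mu$ has the same truncated series up to noise $\varepsilon$, and any tail of moderate size. It need not be discrete or supported on logarithms of integers. By (\ref{EF}), $\nu$ is $0$-compatible for large $T$.

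We pause to review earlier work. Gonek's uniform version of Landau's formula \cite{Gonek} detects a prime $x$ once $T$ is a large multiple of $x\ln\ln x$. Balanzario, C\'ardenas Romero and Chac\'on Serna \cite{BCC} proved, on the Riemann hypothesis, that a smooth window decides the primality of $x$ from $O(x\ln^{3/2}x)$ zeros. They conjectured from Heisenberg's inequality that this number cannot be essentially reduced. The estimate (\ref{old}) corresponds to order $x\ln x$ zeros. In the opposite direction, from primes to zeros, nonlinear methods of high accuracy have been used by Main \emph{et al.} \cite{Main} and by Connes \cite{Connes}.

Several ideas below come from other fields. The sum rule is a version of the Christoffel function, known in signal processing as Capon's estimator \cite{Capon}. That positivity permits super-resolution is well established \cite{DJHS,MC}. The constant in $X_T$ arises from a constrained equilibrium problem of the kind introduced by Rakhmanov \cite{Rak,DS}. Kuijlaars \cite{Kui} used such problems to decide which eigenvalues the Lanczos method finds. Our exactly compatible spectrum follows Krein's method for extending positive definite functions \cite{Krein}.

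\section{Resolution of the Lines}

\subsection{A Variational Sum Rule}

Put $L=\ln T$, $T'=T-T^{2/3}$ and $G(u)=e^{-u^2/2}$. Let $\mathcal P$ be the set of even entire functions $\phi$ of exponential type at most $T'$ that are bounded and nonnegative on the real axis, and let $\|\phi\|$ be the supremum there. Instead of fixing a window, we optimize it:
\begin{equation}\label{rule}
\Lambda_{T,K}(x)=\frac{\sqrt x}{G(\ln x)}\,\inf\big\{R_T(\phi G):\ \phi\in\mathcal P,\ \phi(\ln x)=1,\ \|\phi\|\le K\big\}.
\end{equation}
This linear program involves only the zeros up to height $T$. Let $d(u)=\min(1,\min_q|u-\ln q|)$.

\begin{theorem}\label{T1}
Fix $0<\delta<1$ and $\lambda>0$, and let either
\[
\text{(a)}\ \ Y=(1-\delta)X_T,\ K=e^{2TL},\qquad\text{or}\qquad
\text{(b)}\ \ Y=(1-\delta)N_T,\ K=e^{\lambda T}.
\]
There is $c>0$ such that the following hold for large $T$, with $\eta=e^{-cT}$.

(i) If $1\le x\le Y$, and either $x$ is a prime power or $d(\ln x)\ge\eta$, then
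\[
\Lambda_{T,K}(x)=\Lambda(x)+O(\eta).
\]
This covers every integer $x\le Y$. It remains true if each zero in $R_T$ is in error by at most $K^{-2}$ (taking the real part of $R_T$).

(ii) Every $K^{-2}$-compatible measure $\mu$ satisfies
\[
\mu([\ln q-\eta,\ln q+\eta])=\Lambda(q)/\sqrt q+O(\eta^{1/3})\qquad(q\le Y),
\]
and gives mass $O(\eta^{1/3})$ to $\{u\le\ln Y: d(u)\ge\eta\}$.
\end{theorem}

We say that $\mu$ \emph{misses} the prime $p$ if it gives no mass to $\{u:|e^u-p|<1/2\}$.

\begin{theorem}\label{T2}
Fix $0<\delta<1$. There is $c>0$ such that, for large $T$:

(a) some $0$-compatible measure misses at least $c\,\pi(X_T)$ primes below $(1+\delta)X_T$;

(b) some $e^{-cT}$-compatible measure misses at least $c\,\pi(N_T)$ primes below $(1+\delta)N_T$.
\end{theorem}

Constants may depend on $\delta$ and $\lambda$. We use the prime number theorem with error $O(x/\ln^{10}x)$, and Ingham's theorem that $\pi(x+y)-\pi(x)\sim y/\ln x$ for $x^{2/3}\le y\le x$ \cite{Ingham}. We also use two standard facts \cite{Boas}. By the Phragm\'en--Lindel\"of principle, a function of exponential type $\tau$ in a half-plane, bounded by $S$ on its edge, is bounded by $Se^{\tau y}$ at distance $y$ from the edge. Bernstein's inequality gives $\|\phi'\|\le T\|\phi\|$ for $\phi\in\mathcal P$.

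\subsection{Band-Limited Functions with Prescribed Zeros}

The first construction inserts zeros into the Chebyshev-type function $\cosh sw$. Put $k(y)=\ln|(1+y)/(1-y)|$.

\begin{lemma}\label{edge}
Let $a_1,\dots,a_J>0$ and $\sum_j2/a_j\le s\le T$. There is a real even entire function $W$, with $|W'/W|\le T+1$ on the real axis, such that $F(w)=W(w)\prod_j(1-w^2/a_j^2)$ satisfies $|F(w)|\le e^{(s+1)|\Re w|}$ everywhere, and
\[
\ln|F(w)|\ge sw-\sum_jk(a_j/w)-O(\ln(Tw))\qquad(w\ge1).
\]
\end{lemma}

\emph{Proof.} The phase $\vartheta(y)=sy-2\sum_j\arctan(y/a_j)$ satisfies $0<\vartheta'\le s$ for $y>0$. Define $y_n\ge\pi n/s$ by $\vartheta(y_n)=\pi n$, and let $W_0(w)=\prod_{n\ge1}(1+w^2/y_n^2)$. Comparison with the product for $\sinh sw$ shows that $W_0$ has type at most $s$, and that $|W_0'/W_0|\le s$ on the real axis.

For $\Re w>0$, the Poisson integral gives
\[
\frac1\pi\int_0^\infty\ln\Big|1+\frac{w^2}{y^2}\Big|\,\d\vartheta(y)=s\Re w-2\sum_j\ln\Big|1+\frac w{a_j}\Big|.
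\]
The counting function of the $y_n$ differs from $\vartheta/\pi$ by at most $\min(1,Ty)$. The $y$-derivative of the integrand is at most $2/y+|y-iw|^{-1}+|y+iw|^{-1}$ in modulus, and is $O(|w|^2/y^3)$ for $y\ge2|w|$. Integration by parts therefore yields, for $\Re w\ge1/T$,
\begin{equation}\label{W0}
\ln|W_0(w)|=s\Re w-2\sum_j\ln|1+w/a_j|+O(\ln(2+T|w|)).
\end{equation}
Factor by factor, $|W_0(iy)|\le|W_0(1/T+iy)|$. Hence
\[
|W_0(iy)|\prod_j(1+y^2/a_j^2)\le(3+T|y|)^m
\]
for an absolute integer $m$. Take
\[
W(w)=(3+mT)^{-m}\,W_0(w)\Big(\frac{\sinh(w/m)}{w/m}\Big)^m .
\]
Then $F$ has type at most $s+1$ and $|F(iy)|\le1$, which gives the upper bound. The lower bound follows from (\ref{W0}). $\square$

We shall apply this with
\[
w(u)=\sqrt{b^2-u^2},\qquad a_q=w(\ln q)\quad(q<e^b),\qquad e^b\sim\theta X_T,
\]
for a constant $\theta$. Put $M=e^b/b\asymp T\sqrt L$. Let $\omega$ be the image under $u\mapsto a=w(u)$ of the measure $e^u\d u/u$ on $[2,b]$. Then $\d\omega=a\,(e^u/u^2)\,\d a$, and the factor $e^u/u^2$ decreases as $a$ increases.

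The number of $a_q$ in any interval differs from its $\omega$-measure by $O(T/L^8)$. Integrating over level sets, we obtain for every monotone or unimodal $\psi\ge0$
\begin{equation}\label{PNT}
\sum_q\psi(a_q)=\int\psi\,\d\omega+O(TL^{-8}\sup\psi).
\end{equation}
The substitution $u=b-v$ and dominated convergence give, for fixed $r\ge0$,
\begin{equation}\label{erfc}
\int_{a\ge w(b-r)}\frac{2\,\d\omega}{a}\sim M\sqrt{\frac2b}\int_r^\infty\frac{e^{-v}}{\sqrt v}\,\d v\sim\frac{\theta T}2\operatorname{erfc}\sqrt r .
\end{equation}
This is where the constant $\sqrt{8\pi}$ enters. Finally,
\begin{equation}\label{kineq}
\int k(a/w)\,\d\omega(a)\le w\int\frac{2\,\d\omega}a\qquad(w>0).
\end{equation}
Indeed, $\omega$ is a positive superposition of measures $a\,\d a$ on intervals $(0,y)$, and
\[
\int_0^ya\,k(a)\,\d a=y+\tfrac12(y^2-1)k(y)\le2y.
\]

The second construction moves the zeros of a cosine. Let $T/20\le A\le TL$ and $D=\lfloor T/L^3\rfloor$. Divide the line into \emph{cells} $[j\ell,(j+1)\ell)$ of length $\ell=D/A$, so that $L^{-4}\ll\ell\ll L^{-3}$. Each cell holds $D$ zeros of $\cos\pi Az$.

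\begin{lemma}\label{comb}
In each cell meeting a given interval of length at most $1/2$, replace these zeros by $D$ points of the same cell, keeping all zeros at least $T^{-6}$ apart. Let $\Phi$ be $\cos\pi Az$ times the corresponding ratio of monic polynomials. Then, uniformly in $z$,
\[
\ln|\Phi(z)|=\pi A|\Im z|+\ln d_\Phi(z)+O(T/L^2),
\]
where $d_\Phi(z)$ is the smaller of $1$ and the distance to the zeros of $\Phi$.
\end{lemma}

\emph{Proof.} The formula holds for the cosine with error $O(L)$. The function $t\mapsto\ln\max(|z-t|,T^{-7})$ has total variation $O(L)$ on the altered cells. Its sums over the old and the new zeros therefore differ by $O(DL)$. Removing the cutoff $T^{-7}$ affects at most one old and one new zero. Up to $O(L)$, this replaces the distance term of the cosine by $\ln d_\Phi$. $\square$

In particular, if $\Phi(t)=0$ and $u$ is real, then
\begin{equation}\label{combs}
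|\Phi(u)|,\quad |\Phi(u)/(u-t)|,\quad 1/|\Phi'(t)|\ \le\ e^{o(T)} .
\end{equation}

\subsection{Line Intensities}

We now build a window that sees one point and almost nothing else. The primes are used only to prove that it exists; the rule (\ref{rule}) does not need them. Let $I(u_0)$ be the closed interval about $u_0$ of radius $\eta$ if $d(u_0)=0$, and of radius $\eta^3$ otherwise.

\begin{lemma}\label{window}
In either case of Theorem~\ref{T1}, let $c$ be sufficiently small and $T$ large. Suppose that $0\le u_0\le\ln Y$, and that $d(u_0)=0$ or $d(u_0)\ge\eta$. Then there is $\phi\in\mathcal P$ with
\[
\phi(u_0)=1,\qquad\|\phi\|\le K,\qquad\int_{u\ne u_0}\phi G\,\d\nu\le\eta^4,\qquad\phi\ge1-\sqrt\eta\ \text{ on }I(u_0).
\]
\end{lemma}

\emph{Proof in case (a).} Let $e^b$ be a half-integer nearest to $(1-\delta/2)X_T$. The prime powers with $b-\ln q\le L^{-4}$ contribute $O(e^bL^{-5/2})=o(T)$ to $\sum2/a_q$, as one sees by using $a_q^2\ge b(1-qe^{-b})$ and summing over all integers in that range. For the others we use (\ref{PNT}) and (\ref{erfc}). This gives
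\[
\sum_q2/a_q\le(1-\delta/2+o(1))\,T/2 .
\]
So Lemma~\ref{edge} applies with $s=T'/2-1$.

Put $f(u)=F(w(u))$. This is even and entire, vanishes at every $\ln q<b$, and satisfies $|f|\le1$ on $[b,\infty)$. Since $|\Re w(z)|\le b+|\Im z|$, it has type at most $T'/2$, and $\|f\|^2\le e^{Tb}\le K$.

Let $0\le u\le b-\delta/3$ and $w=w(u)\ge\sqrt{\delta b/3}$. We have $k(a_q/w)\le\ln(6b^2/|u-\ln q|)$. This is at most $2L$ for all $q$ except possibly the one with $\ln q$ nearest to $u$. Apply (\ref{PNT}) to $\min(k(a/w),2L)$, and then (\ref{kineq}) and (\ref{erfc}). The result is
\[
\sum_qk(a_q/w)\le(1-\delta/2+o(1))\frac{Tw}2-\ln d(u).
\]
By Lemma~\ref{edge},
\[
|f(u)|\ge d(u)\,e^{\delta Tw/5}\ge d(u)\,e^{2T}.
\]

If $u_0=\ln q$, replace $f$ by $f(u)/(u^2-u_0^2)$. This divides $F$ by $a_q^2-w^2$, which is at least $1$ on the imaginary axis, so the upper bounds persist. In both situations $|f(u_0)|\ge e^T$.

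Take $\phi=f^2/f(u_0)^2$. Then
\[
\int_{u\ne u_0}\phi G\,\d\nu\le e^{-2T}\int G\,\d\nu\le\eta^4 .
\]
The product form of $F$ shows that on $I(u_0)$ we have $|f'/f|\ll T^3$ if $d(u_0)=0$, and $|f'/f|\ll T^3+1/\eta$ otherwise. This gives the last property.

\emph{Proof in case (b).} Take $A=(1-\delta/2)T/2\pi$. Since $(1-\delta)e^{\delta/4}<1-\delta/2$, every cell below $\ln Y+\delta/4$ contains fewer than $D$ points $\ln q$. In the cells meeting $[u_0-\delta/8,u_0+\delta/8]$, choose as zeros all these points. Complete each cell with further points at distance at least $T^{-3}$ from $u_0$ and from all other zeros. With $\Phi$ from Lemma~\ref{comb}, put
\[
f(z)=\Phi(z)\Big(\frac{\sin(z-u_0)}{z-u_0}\Big)^{\lfloor\delta T/5\rfloor},
\]
and divide once more by $z-u_0$ if $d(u_0)=0$.

Then $f$ has type at most $T'/2$ and $\|f\|\le e^{o(T)}$. For real $u$ with $|u-u_0|\ge\delta/8$ we have $|f(u)|\le e^{-c_1T}$, where $c_1=c_1(\delta)>0$. Also $|f(u_0)|\ge e^{-o(T)}$ if $d(u_0)=0$, and $|f(u_0)|\ge\eta e^{-o(T)}$ otherwise. Take
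\[
\phi(u)=\frac{f(u)^2+f(-u)^2}{f(u_0)^2+f(-u_0)^2}.
\]
At every $\ln q\ne u_0$ this is at most $\eta^{-2}e^{-2c_1T+o(T)}$. Its norm is at most $e^{o(T)}$ or $\eta^{-2}e^{o(T)}$ in the two situations. For small $c$ this gives the second and third properties. Bernstein's inequality gives the last. $\square$

\emph{Proof of Theorem~\ref{T1}.} Let $\phi\in\mathcal P$ and $g=\phi G$. On $|\Im t|\le1$, both $\hat g$ and $\hat g'$ are $O(\|\phi\|)$. If moreover $|\Re t|\ge T'$, shifting the contour vertically by $|\Re t|-T'$ gives
\[
|\hat g(t)|\ll\|\phi\|\,e^{-(|\Re t|-T')^2/2}.
\]
Choose $c$ so small that $K^{-1}\le\eta^5$. For $\|\phi\|\le K$ and every $K^{-2}$-compatible $\mu$, including $\nu$, it follows that
\begin{equation}\label{leak}
\int\phi G\,\d\mu-R_T(\phi G)\ll K\big(K^{-2}+e^{-T^{4/3}/3}\big)\ll\eta^4 .
\end{equation}
Moving each zero by at most $K^{-2}$ changes $R_T(\phi G)$ by $O(TL/K)=O(\eta^4)$.

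Put $u_0=\ln x$. By (\ref{leak}) and positivity, the infimum in (\ref{rule}) is at least $\nu(\{u_0\})G(u_0)-O(\eta^4)$. By Lemma~\ref{window}, it is at most $\nu(\{u_0\})G(u_0)+O(\eta^4)$. Since $\sqrt x/G(u_0)=e^{O(L^2)}$, this proves (i).

For (ii), apply Lemma~\ref{window} with $\delta/2$ in place of $\delta$, and call the larger range $Y'$. By (\ref{leak}), $\int\phi G\,\d\mu=\int\phi G\,\d\nu+O(\eta^4)$. Keeping only $I(u_0)$ on the left gives
\begin{equation}\label{upper}
\Delta_q:=\nu(\{\ln q\})-\mu(I(\ln q))\ge-O(\sqrt\eta)\qquad(q\le Y').
\end{equation}
It also gives $\mu(I(u_0))\le\eta^4e^{O(L^2)}$ when $d(u_0)\ge\eta$. The set $\{u\le\ln Y':d(u)\ge\eta\}$ is covered by $O(L\eta^{-3})$ such intervals, so its mass is $O(\sqrt\eta)$.

It remains to bound $\Delta_{q_0}$ from above for $q_0\le Y$. Put $\chi(z)=(\sin z/z)^{2\lfloor T/3\rfloor}$ and $\phi_0(u)=\chi(u-\ln q_0)+\chi(u+\ln q_0)$. Then $\phi_0\in\mathcal P$, $\|\phi_0\|\le2$ and $\phi_0(\ln q_0)\ge1$. For small $c$ we have $\phi_0\le\eta$ beyond $\ln Y'-\eta$. Also $\int G\,\d\mu\ll1$, by (\ref{leak}) with $\phi=1$. Applying (\ref{leak}) to $\phi_0$ for both $\mu$ and $\nu$ therefore gives
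\[
\sum_{q\le Y'}\phi_0(\ln q)\,G(\ln q)\,\Delta_q=O(\sqrt\eta).
\]
With (\ref{upper}), this forces $\Delta_{q_0}\le\sqrt\eta\,e^{O(L^2)}\le\eta^{1/3}$. $\square$

\subsection{Loss of Lines Beyond the Limit}

We shall perturb $\nu$ by a signed measure $\xi$ of total variation $O(T^{2/3})$. If $\nu+\xi\ge0$ and
\begin{equation}\label{crit}
\Big|\int\cos(tu)\,\d\xi(u)\Big|\le\varepsilon/T\qquad(|t|\le T),
\end{equation}
then $\nu+\xi$ is $\varepsilon$-compatible for large $T$. To see this, add the density $(2\pi)^{-1}\int\cos(tu)\,\d\xi(u)$, on the real $t$ axis, to the measure $\kappa$ of (\ref{EF}).

\emph{Proof of Theorem~\ref{T2}(a).} The idea is to project the operator $u^2$ onto band-limited functions, and to show that the projected operator has fewer low levels than there are primes.

Put $\tau=T/2$ and $e^b=(1+\delta)X_T$. Fix $0<r<1/20$ so small that $(1+\delta)\operatorname{erfc}\sqrt{3r}>1+\delta/2$. Let $\mathcal Q=\{q:\ln q\le b-3r\}$ and $u_c=b-2r$. By (\ref{PNT}) and (\ref{erfc}),
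\begin{equation}\label{sigma}
(1+\delta/3)\tau\le\Sigma:=\sum_{q\in\mathcal Q}\frac2{a_q}\le3\tau .
\end{equation}
Let $\nu_0$ equal $\nu$ on $[0,b]$ and $e^{-u/2}u^{-2}\nu$ beyond $b$. Then $\nu_0\le\nu$, and $\nu_0$ has total mass $O(T^{2/3})$.

\emph{Step 1: a compatible spectrum.} Let $\mathcal S$ consist of the functions $f(u)=\int h(t)\cos(tu)\,\d t$ with $h\in C_c^\infty(-\tau,\tau)$ real and even. Let $\mathcal H$ be its closure in $L^2(\nu_0)$; this contains the constant $1$. Multiplication by $u^2$ maps $\mathcal S$ into itself and is symmetric and nonnegative. Let $\mathsf H$ be its Friedrichs extension in $\mathcal H$, for which $\mathcal S$ is a form core \cite{RS}. Let $\mu_0$ be the spectral measure of $\sqrt{\mathsf H}$ in the vector $1$.

Take $f_j\in\mathcal S$ with $h$ running through an approximate identity, so that $f_j\to1$ in $\mathcal H$. For $|t|\le t_0<\tau$ and large $j$, the vector $v(t)=f_j(u)\cos tu$ lies in $\mathcal S$. It solves $v''=-\mathsf Hv$ with $v(0)=f_j$ and $v'(0)=0$. By uniqueness, $v(t)=\cos(t\sqrt{\mathsf H})f_j$. Letting $j\to\infty$ and taking norms,
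\[
\int\cos^2(tu)\,\d\mu_0=\int\cos^2(tu)\,\d\nu_0\qquad(|t|<\tau).
\]
Since $2\cos^2tu=1+\cos2tu$, the measure $\xi=\mu_0-\nu_0$ satisfies (\ref{crit}) with $\varepsilon=0$. Hence $\mu=\nu-\nu_0+\mu_0$ is $0$-compatible, and it equals $\mu_0$ on $[0,b]$.

\emph{Step 2: counting its lines.} We claim that
\begin{equation}\label{claim}
f\in\mathcal S,\quad f(\ln q)=0\ \ (q\in\mathcal Q)\quad\Longrightarrow\quad\int(u^2-u_c^2)f^2\,\d\nu_0\ge0 .
\end{equation}
Granting this, the form of $\mathsf H-u_c^2$ cannot be negative definite on a subspace of $\mathcal S$ of dimension $|\mathcal Q|+1$. As $\mathcal S$ is a form core, the spectral subspace of $\mathsf H$ for $[0,u_c^2)$ has dimension at most $|\mathcal Q|$. So on $[0,u_c)$ the measure $\mu$ consists of at most
\[
|\mathcal Q|\sim e^{-3r}M
\]
atoms. The number of primes in this range is asymptotic to $e^{-2r}M$, and each atom is within $1/2$ (in $x$) of at most one of them. Thus $\mu$ misses $\gg M$ primes. It remains to prove (\ref{claim}).

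\emph{Step 3: growth of $f$.} Let $f$ be as in (\ref{claim}), and put $S=\sup_{u\ge b}|f(u)|$. As a function of $w=\sqrt{b^2-z^2}$, $f(z)$ is entire of type at most $\tau$. It is bounded by $S$ on the imaginary axis and vanishes at $a_q$ for $q\in\mathcal Q$. Dividing by a Blaschke product and applying the Phragm\'en--Lindel\"of principle gives, for $\Re w\ge0$,
\[
|f(z)|\le Se^{V},\qquad V=\tau\Re w+\sum_{q\in\mathcal Q}\ln\Big|\frac{a_q-w}{a_q+w}\Big| .
\]
For $b-3r<u<u_c$ we have $\sqrt{2rb}\le w<a_q$, so $V\le-(\Sigma-\tau)w$. By (\ref{sigma}),
\begin{equation}\label{small}
|f(u)|\le Se^{-c_2M}\qquad(b-3r<u<u_c),
\end{equation}
with $c_2>0$.

Next put $v_0=\delta r/10$, and fix $0<\rho\le v_0/10$ with $\cos(\rho/v_0)>e^{-r}$. We show that
\begin{equation}\label{growth}
|f(z)|\le Se^{\pi A_0|\Im z|},\qquad A_0=Me^{-2r}\qquad(\Re z\ge b-\rho,\ |\Im z|\le\rho).
\end{equation}
The inequality $\ln|(a-w)/(a+w)|\le-2a\Re w/(a^2+|w|^2)$ gives
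\begin{equation}\label{V}
V\le\Re w\,\Big[\tau-\Sigma+\sum_{q\in\mathcal Q}\frac{2|w|^2}{a_q(a_q^2+|w|^2)}\Big].
\end{equation}
Write $z=b+v+iy$.

If $v\le v_0$, then $|w|^2\le\delta rb/3$, while $a_q^2\ge3rb$. The sum in (\ref{V}) is at most $\delta\Sigma/9\le\Sigma-\tau$, so $V\le0$.

If $v\ge v_0$, then $|\arg(-w^2)|\le2\rho/v_0$. Since $\Re w\,|\Im w|=(b+v)|y|$, we get
\[
|w|\Re w\le\frac{(b+v)|y|}{\cos(\rho/v_0)} .
\]
By (\ref{PNT}) and the form of $\d\omega$, uniformly in $w$,
\[
\sum_{q\in\mathcal Q}\frac{2|w|}{a_q(a_q^2+|w|^2)}\le\frac{\pi M}b\big(e^{-3r}+o(1)\big).
\]
Together with (\ref{V}), these prove (\ref{growth}) for $v_0\le v\le1$. For $v\ge1$, use $|w|^2\ge v(b+v)$ to obtain
\[
V\le\tau\Re w\le\frac{\tau\sqrt{b+1}\,|y|}{\cos(\rho/v_0)} .
\]
This suffices, because $\tau\sqrt{b+1}\le(\sqrt{2\pi}+o(1))M$ and $\sqrt{2\pi}<\pi e^{-3r}$.

\emph{Step 4: sampling at the primes.} Let $Q=\int_{u\ge u_c}(u^2-u_c^2)f^2\,\d\nu_0$ and $A=Me^{-3r/2}$. Fix $u\ge b$. In the cells meeting $[u-\rho,u+\rho]$, we replace the zeros of $\cos\pi Az$ by logarithms $t$ of primes, chosen so that
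\begin{equation}\label{nodes}
f(t)^2\le T^5Q .
\end{equation}

If $u\le4L+1$, each such cell contains at least $(1-o(1))\ell Me^{-r}>D$ logarithms of primes. Any $D$ of them will do, since their spacings and their weights in $Q$ are at least $T^{-5}$.

If $u>4L+1$, consider the logarithms of primes within $1/(4A)$ of an old zero. By Ingham's theorem their total weight in $Q$ is $\gg1/A$. We choose one at which $|f|$ is least.

Let $\Phi$ be the resulting function of Lemma~\ref{comb}. We now use a Gaussian-regularized sampling formula, in the spirit of Ref.~\cite{Qian}. Put $\beta=(A-A_0)/\rho$ and integrate
\[
\frac{f(z)\,e^{-\beta(z-u)^2}}{(z-u)\,\Phi(z)}
\]
around a rectangle with horizontal sides $\Im z=\pm\rho/4$. Place its vertical sides between $\rho/2$ and $\rho$ from $u$, and at least $T^{-7}$ from the zeros of $\Phi$.

By (\ref{growth}) and Lemma~\ref{comb}, the integrand is at most $Se^{o(T)}$ times
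\[
e^{-(\pi/4-1/16)(A-A_0)\rho}\quad\text{or}\quad e^{-3(A-A_0)\rho/16}
\]
on the horizontal and vertical sides respectively. Multiply the residue identity by $\Phi(u)$, and use (\ref{combs}) and (\ref{nodes}). This gives
\[
|f(u)|\le Se^{-(A-A_0)\rho/6+o(T)}+e^{o(T)}\sqrt Q .
\]
(If $\Phi(u)=0$, this is immediate from (\ref{nodes}).) The bound is uniform in $u\ge b$, and $A-A_0\asymp M$. Hence $S\le e^{o(T)}\sqrt Q$.

The negative part of the integral in (\ref{claim}) comes only from $b-3r<u<u_c$. By (\ref{small}), it is at most $TS^2e^{-2c_2M}\le Q$. This proves (\ref{claim}). $\square$

\emph{Proof of Theorem~\ref{T2}(b).} Now let $e^b=(1+\delta)N_T$ and $J=[b-r,b]$. For small fixed $r$, the interval $J$ contains at least $(1+\delta/2)rT/2\pi$ logarithms of primes. Put $\gamma=\delta/8$, $P=(1+\gamma)r$ and $n=\lceil(1+\gamma)PT/2\pi\rceil$.

Let $u_1$ be the midpoint of $J$. The substitution $y=\tan(\pi(u-u_1)/P)$ turns trigonometric polynomials of period $P$ and degree at most $n$ into $(1+y^2)^{-n}$ times polynomials of degree at most $2n$. Gauss quadrature therefore supplies a positive measure $\mu_0$, with $n+1$ atoms in $J$, that integrates all of them exactly as $\nu|_J$ does. Put $\xi=\mu_0-\nu|_J$. Since $(1+\gamma)^2<1+\delta/3$, the measure $\nu+\xi$ misses $\gg T$ primes.

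To verify (\ref{crit}), let $\chi$ be the indicator of $[u_1-P/2,u_1+P/2]$ convolved with a normalized Gaussian of variance $1/T$. For $|t|\le T$, the $P$-periodization of $\chi(u)e^{itu}$ differs from $e^{itu}$ on $J$ by $O(e^{-T\gamma^2r^2/8})$. Its Fourier coefficient at frequency $t'=2\pi j/P$ is at most $e^{-(t'-t)^2/2T}$ in modulus. The terms with $|j|>n$ have $|t'|\ge(1+\gamma)T$, so their sum is exponentially small in $T$. The remaining terms integrate to zero against $\xi$. Thus (\ref{crit}) holds with $\varepsilon=e^{-cT}$ for some $c>0$. $\square$

\section{Discussion and Conclusion}

Inverting (\ref{scales}), the prime powers up to $x$ are resolved by the zeros up to height
\[
T=(\sqrt{8\pi}+o(1))\,x/(\ln x)^{3/2},
\]
of which there are $(\sqrt{2/\pi}+o(1))\,x/\sqrt{\ln x}$ in the upper half-plane. This is fewer than in Ref.~\cite{BCC} by a factor of order $\ln^2x$. The count conjectured there to be essentially minimal can therefore be beaten once the window may depend on the data. The range exceeds (\ref{old}) by a factor of order $(\ln T)^{3/2}$, and the lines are exponentially narrow.

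The two limits have a simple interpretation. A nonnegative function of bandwidth $T$ has about $T/2\pi$ double zeros per unit of $u$, while the primes have density $x/\ln x$. These balance at $x\sim N_T$, so at lower precision $N$ zeros resolve the primes up to about $N$. At high precision, the window can also use the zeros it does not need at small $x$, where primes are scarce. Moving them outward makes the window exponentially large, but it extends the range by the factor $X_T/N_T=\sqrt{(\pi/2)\ln T}$.

The scope of Theorem~\ref{T2} should be kept in mind. It limits methods that use only the truncated series, positivity and a bound on the tail. Our alternative spectra have lines at non-integers, and their tails are not sums over discrete zeros. Methods that impose further arithmetic structure are not covered. The results are also asymptotic and require exponentially precise data. We have not tested (\ref{rule}) numerically, and we make no claim about its cost.

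In conclusion, the resolution limit of the truncated Riemann series among positive densities is $X_T$ for exact data. For data of accuracy $e^{-\lambda T}$, its ratio to $N_T$ tends to one when $T\to\infty$ and then $\lambda\to0$. It would be interesting to find the curve joining these two laws at intermediate precision, and to see whether the same gain occurs when periodic orbits are recovered from the levels of a chaotic system.

\end{document}
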